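# FRACTIONAL MARTINGALE APPROXIMATIONS FOR SUMS OF LONG MEMORY PROCESSES

Claude

*Autonomous unpublished manuscript*

The central limit problem is studied for stationary sequences whose partial sums $S_n$ have regularly varying variance of index $2H$, $0<H<1$. No model is assumed for the summands. It is shown that asymptotically at least a fraction $c_H=1-\Gamma(2H)\sin(\pi H)/\Gamma(H+1/2)^2$ of the variance of $S_n$ is predictable from the past, and that this minimum is attained if and only if the sums can be approximated by fractionally integrated martingales. Every limit law is then a normal mixture, and convergence to fractional Brownian motion is equivalent both to a Lindeberg–Feller condition and to the single relation $E|S_n|/\|S_n\|\to\sqrt{2/\pi}$. For ergodic sequences, second moments alone imply this convergence when the normalized variance and the predictable fraction approach their limits at the rate $\log^{-q}n$, $q>2$. An example shows that $q=2$ is insufficient for every $H$. Finally, necessary and sufficient conditions are obtained for ordinary weak convergence to fractional Brownian motion.

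**1. Introduction.** Martingale approximation, introduced by Gordin (1969), explains the central limit theorem for stationary sequences without reference to a model. Maxwell and Woodroofe (2000) derived the theorem from a bound on conditional means alone, and Wu and Woodroofe (2004) proved that conditional asymptotic normality can arise only through a martingale approximation. This theory requires the variance of the $n$th sum to be $n$ times a slowly varying function. As Wu and Woodroofe observed, its conditions fail even for linear processes with long memory.

With long memory the natural Gaussian limit is fractional Brownian motion, but non-Gaussian limits occur too [Taqqu (1975), Dobrushin and Major (1979)]. The established routes to fractional Brownian motion begin with a representation of the summands: as a linear process [Davydov (1970)], a function of a Gaussian or linear process [Taqqu (1975), Ho and Hsing (1997)], or a linear filter of weakly dependent variables [Wu and Shao (2006), Dedecker, Merlevède and Peligrad (2011)]. Our purpose is to obtain necessary and sufficient conditions with no such representation.

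Let $(X_k)_{k\in\mathbb Z}$ be a stationary Markov chain on a standard Borel space, with shift $\Theta$ and filtration $\mathcal F_k=\sigma(X_j:j\le k)$. Let $\xi_k=g(X_k)$ have mean 0 and finite variance. This covers every centered stationary sequence with finite variance, since $X_k$ may be its past up to time $k$. Ergodicity is assumed only where stated. Define $S_n$, $n\in\mathbb Z$, by $S_0=0$ and $S_n-S_{n-1}=\xi_n$. Write $\|\cdot\|$ for the $L^2$ norm and put

$$\sigma_n=\|S_n\|,\qquad \rho_n=\|E(S_n|X_0)\|^2/\sigma_n^2 .$$

It is always assumed that $\sigma_n\to\infty$. Fix $0<H<1$ and let $d=H-1/2$. The two basic conditions are regular variation,

$$\sigma_{\lfloor nt\rfloor}/\sigma_n\to t^H\qquad\text{for all }t>0,\tag{1}$$

and

$$\rho_n\to c_H:=1-\tau^2,\qquad\text{where }\tau^2=\frac{\Gamma(2H)\sin(\pi H)}{\Gamma(H+1/2)^2}.\tag{2}$$

Since $c_{1/2}=0$, condition (2) reduces to that of Wu and Woodroofe when $H=1/2$.

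For $|a|<1/2$, define $b_j^a$ by $(1-z)^{-1-a}=\sum_{j\ge0}b_j^az^j$, with $b_j^a=0$ for $j<0$, and put $w^a_{nk}=b^a_{n-k}-b^a_{-k}$. The superscript is omitted when $a=d$. For each $n$, let $D_{nk}=D_{n0}\circ\Theta^k$, $k\in\mathbb Z$, be square integrable martingale differences for $(\mathcal F_k)$. We call this array a *fractional martingale approximation* (of index $H$) if

$$\max_{1\le m\le n}\Big\|S_m-\sum_{k\le m}w_{mk}D_{nk}\Big\|=o(\sigma_n).\tag{3}$$

The approximating sum is the $m$th partial sum of the fractional integral of order $d$ of the $D_{nk}$. When $d=0$ it is $D_{n1}+\cdots+D_{nm}$.

Section 2 shows that $c_H$ is the least possible limit of $\rho_n$, and that an approximation (3) exists if and only if (1) and (2) hold. Section 3 shows that the limit laws are then normal mixtures, and determines when the limit is normal. One consequence is that fractional Brownian motion is, up to a random scale, the unique least predictable self-similar process with stationary increments. Section 4 gives a limit theorem whose only quantitative hypotheses concern $\sigma_n$ and $\rho_n$, with the best possible logarithmic exponent. Section 5 characterizes ordinary weak convergence to fractional Brownian motion.

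The closest earlier results are those of Wu and Shao (2006), Peligrad and Utev (2006) and Dedecker, Merlevède and Peligrad (2011). They pass from weakly dependent innovations to limit theorems for the filtered sequence, and the implication (ii) $\Rightarrow$ (iii) of Theorem 1 is of that kind. Here the innovations and their weak dependence are deduced from (1) and (2). The constant $\tau^2$ is the known prediction error of fractional Brownian motion [Gripenberg and Norros (1996), Nuzman and Poor (2000)], and the use of linearity of the best predictor as a hypothesis goes back at least to Hannan and Heyde (1972). Normalization by $E|S_n|$ was used under mixing conditions by Dehling, Denker and Philipp (1986). Hu, Nualart and Song (2009) and Mishura and Valkeila (2011) characterize fractional Brownian motion by a martingale property of a fractional transform, together with assumptions on the variation of its paths. Aru and Woessner (2024) give a martingale-type characterization of fractional Gaussian fields.

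**2. Fractional martingale approximations.** Below, $\beta=\min(H,1-H)/2$, and $C$ denotes a constant that may change from line to line. We have $b_j^a=\prod_{i=1}^j(1+a/i)=j^a[1+O(1/j)]/\Gamma(1+a)$. For $j\ge1$ the differences $b^a_j-b^a_{j-1}=ab^a_{j-1}/j$ have one sign and decrease in modulus. So $w^a_{nk}$ is monotone and of one sign on each of the ranges $k\le0$ and $1\le k\le n$, and

$$|w^a_{n,n-j}|+|w^a_{n,-j}|\le C[(j+1)^a+n^a]\quad(0\le j\le n),\qquad |w^a_{n,-j}|\le Cnj^{a-1}\quad(j\ge n).\tag{4}$$

It follows that, for $t>0$,

$$n^{-a}w^a_{\lfloor nt\rfloor,\lceil nu\rceil}\to\kappa^a_t(u):=\frac{(t-u)_+^a-(-u)_+^a}{\Gamma(1+a)}\tag{5}$$

for $u\ne0,t$ and in $L^2(du)$, where $x_+^a=0$ for $x\le0$. With $\kappa_t=\kappa^d_t$, standard calculations give

$$V:=\int_{\mathbb R}\kappa_1^2=\frac1\pi\int_0^\infty\frac{2(1-\cos y)}{y^{1+2H}}\,dy=\frac1{\Gamma(2H+1)\sin(\pi H)},\qquad\int_0^1\kappa_1^2=\tau^2V.\tag{6}$$

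In particular, $\sum_kw_{nk}^2\sim Vn^{2H}$. If $\mathbb B$ is a two-sided Brownian motion, then $\mathbb B_H(t)=V^{-1/2}\int\kappa_t\,d\mathbb B$ is standard fractional Brownian motion [Mandelbrot and Van Ness (1968)].

The first lemma replaces the weights by step functions.

LEMMA 1. *Let $(\theta,a)$ be $(H,-d)$ or $(1/2,d)$. Let $(W_k)$ be a stationary sequence for which*

$$\|W_1+\cdots+W_m\|\le K\max\{(m/n)^{\theta-\beta},(m/n)^{\theta+\beta}\}\qquad\text{for all }m\ge1.\tag{7}$$

*Then $\sum_{k\le n}w^a_{nk}W_k$ converges in $L^2$. If $2\le J\le n$ and $k_i=\lfloor in/J\rfloor$, then*

$$\Big\|\sum_{k\le n}w^a_{nk}W_k-\sum_{-J^2<i<J,\ i\ne0}w^a_{nk_i}\sum_{k_{i-1}<k\le k_i}W_k\Big\|\le CKn^aJ^{-\beta},$$

*where $C$ depends only on $H$. The bound also holds separately for the terms with $k\le0$ and those with $k\ge1$.*

PROOF. Each of $\theta$, $\theta+a$ and $1-\theta-a$ is at least $2\beta$. If $v_k$ is monotone on an interval $I$ of at most $m$ integers, then summation by parts gives

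$$\Big\|\sum_Iv_kW_k\Big\|\le3\max_I|v_k|\ \max_{j\le m}\|W_1+\cdots+W_j\|.$$

The retained blocks have length at most $2n/J$. By monotonicity and (4), the oscillations of the weights over these blocks add up to at most $Cn^a(1+J^{-a})$. So they contribute at most $CKn^a(1+J^{-a})J^{\beta-\theta}$.

Split the blocks $i=0$ and $i=J$ dyadically, according to the distance from their right endpoints. They contribute at most

$$CK\sum_{1\le2^r\le2n/J}(2^{ra}+n^a)(2^r/n)^{\theta-\beta}\le CKn^a(1+J^{-a})J^{\beta-\theta}.$$

Finally, any subinterval of $2^rJn\le-k<2^{r+1}Jn$ contributes at most $CKn^a(2^rJ)^{a-1+\theta+\beta}$. This is summable over $r\ge0$, which also proves convergence for every $n\geq1$. All three bounds are at most $CKn^aJ^{-\beta}$. □

For fixed $J$, the coefficients $n^{-a}w^a_{nk_i}$ tend to $\kappa_1^a(i/J)$. The resulting step functions tend to $\kappa_1^a$ in $L^2$ as $J\to\infty$. If $\|W_1+\cdots+W_n\|$ is regularly varying with index $\theta$, then (7) holds for large $n$ with $K=C\|W_1+\cdots+W_n\|$, by Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6].

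Under (1), we may therefore define the fractional differences

$$Y_k=\sum_{j\ge0}(b^{-d}_j-b^{-d}_{j-1})\,\xi_{k-j},$$

which are stationary and adapted to $(\mathcal F_k)$. Let $T_n$, $n\in\mathbb Z$, be their partial sums, so that $T_n=\sum_kw^{-d}_{nk}\xi_k$ for $n\ge1$. Put

$$s_n=\|T_n\|,\qquad U_n=\sum_{k=1}^nb_{n-k}Y_k,\qquad L_n=\sum_{k\le0}w_{nk}Y_k .$$

The variable $L_n$ will serve as a linear predictor of $S_n$.

LEMMA 2. *Suppose that* (1) *holds. Then $L_n$ converges in $L^2$, and*

$$S_n=U_n+L_n,\qquad\sigma_n^2\sim Vn^{2d}s_n^2,\qquad\|U_n\|^2\sim\tau^2\sigma_n^2.\tag{8}$$

*Moreover, for each $\varepsilon>0$ there are finitely many reals $\alpha_i$ and rationals $t_i>0$ for which*

$$\limsup_{n\to\infty}\Big\|L_n-\sum_i\alpha_iS_{-\lfloor nt_i\rfloor}\Big\|\Big/\sigma_n\le\varepsilon.\tag{9}$$

PROOF. Let $\mu$ be the spectral measure of $(\xi_k)$. It has no atom at 0, since $\sigma_n=o(n)$. By Dirichlet's test and Abel's theorem, for $0<|\lambda|\le\pi$,

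$$\sum_{k\le n}w^a_{nk}e^{ik\lambda}=(1-e^{-i\lambda})^{-a}\sum_{k=1}^ne^{ik\lambda}.\tag{10}$$

Thus $Y$ is obtained from $\xi$ by the transfer function $(1-e^{-i\lambda})^d$.

By (1) and polarization, the covariances of $S_{\lfloor nt\rfloor}/\sigma_n$ converge to those of $\mathbb B_H$. Apply Lemma 1 with $W=\xi$, letting first $n\to\infty$ and then $J\to\infty$. It follows that $n^ds_n/\sigma_n$ has a limit that depends only on $H$. To evaluate the limit, take $\xi$ to be fractionally integrated white noise of unit variance. Then $s_n^2=n$ and $\sigma_n^2=\sum_kw_{nk}^2$, so the limit is $V^{-1/2}$.

Hence $s_n$ is regularly varying with index $1/2$, and Lemma 1 applies to $W=Y$. It shows that $L_n$ converges, and then (10) gives $S_n=U_n+L_n$. It also shows that $n^{-2d}\|U_n\|^2/s_n^2$ has the same limit as it has for white noise, namely $\tau^2V$.

For (9), use Lemma 1 to approximate $L_n$ by finitely many block sums of the $Y_k$, $k\le0$. Then use it again to approximate each of these by block sums of the $\xi_k$, $k\le0$. Moving an endpoint by $O(1)$ costs $O(1)=o(\sigma_n)$. □

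THEOREM 1. *If* (1) *holds, then*

$$\rho_n=c_H+\|E(S_n|X_0)-L_n\|^2/\sigma_n^2+o(1).\tag{11}$$

*Further, the following are equivalent:*

(i) *Relations* (1) *and* (2) *hold.*

(ii) *Relation* (1) *holds, and $\|E(T_n|\mathcal F_0)\|=o(s_n)$.*

(iii) *There is a fractional martingale approximation of index $H$.*

*Any such approximation satisfies $\sigma_n^2\sim Vn^{2H}\|D_{n1}\|^2$.*

PROOF. Let $u_n=\|E(U_n|\mathcal F_0)\|=\|E(S_n|X_0)-L_n\|$. Since $L_n$ is $\mathcal F_0$-measurable,

$$(1-\rho_n)\sigma_n^2=\|U_n-E(U_n|\mathcal F_0)\|^2=\|U_n\|^2-u_n^2.\tag{12}$$

This and (8) give (11).

(i) $\Rightarrow$ (ii). Let $A_n=T_1+\cdots+T_n$. Multiplication of generating functions and direct summation give, respectively,

$$A_n=\sum_{m=1}^nb^{-d}_{n-m}U_m,\qquad nT_n=A_{2n}-A_n-A_n\circ\Theta^n.\tag{13}$$

Write $r_n=\|E(T_n|\mathcal F_0)\|$. Since $\|E(A_n\circ\Theta^n|\mathcal F_0)\|\le\|E(A_n|\mathcal F_0)\|$,

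$$nr_n\le\sum_{m=1}^{2n}b^{-d}_{2n-m}u_m+2\sum_{m=1}^nb^{-d}_{n-m}u_m.\tag{14}$$

By (11), $u_n=o(\sigma_n)$. So $r_n\le Cn^{-d}\max_{m\le2n}u_m=o(s_n)$.

(ii) $\Rightarrow$ (iii). We apply the averaging construction of Wu and Woodroofe (2004) to $Y$. Let $G_k=n^{-1}A_n\circ\Theta^{k-1}$ and $D_{nk}=E(G_k|\mathcal F_k)-E(G_k|\mathcal F_{k-1})$. Then

$$Y_k=D_{nk}+E(G_k|\mathcal F_{k-1})-E(G_{k+1}|\mathcal F_k)+n^{-1}E(T_{k+n}-T_k|\mathcal F_k).$$

So every sum of at most $n$ consecutive terms $W_k=Y_k-D_{nk}$ has norm at most $3\max_{m\le n}r_m=o(s_n)$. In particular, $n\|D_{n1}\|^2\sim s_n^2$, and $W$ satisfies (7) with $\theta=1/2$ and $K=Cs_n$.

Fix $0<t\le1$ and apply Lemma 1 with $m=\lfloor nt\rfloor$ in place of $n$. The finitely many block sums are $o(s_n)$, and $J$ is arbitrary. Hence

$$\Big\|S_m-\sum_kw_{mk}D_{nk}\Big\|=o(n^ds_n)=o(\sigma_n).$$

Both terms on the left have stationary increments in $m$. Their increments over at most $\varepsilon n$ steps have norm at most $[\varepsilon^H+o(1)]\sigma_n$. So the estimate is uniform in $m\le n$.

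(iii) $\Rightarrow$ (i). By orthogonality, $\sigma_m=(\sum_kw_{mk}^2)^{1/2}\|D_{n1}\|+o(\sigma_n)$ uniformly in $m\le n$. This gives the last assertion of the theorem. It also shows that $\sigma_m/\sigma_n-(m/n)^H\to0$ uniformly in $m\le n$, which implies (1). Finally, $E(S_n|X_0)$ is within $o(\sigma_n)$ of $\sum_{k\le0}w_{nk}D_{nk}$. So $\rho_n\to V^{-1}\int_{-\infty}^0\kappa_1^2=c_H$. □

A form of the lower bound survives without regular variation.

PROPOSITION 1. *If $\limsup_n\log\sigma_n/\log n=H$, then $\limsup_n\rho_n\ge c_H$.*

PROOF. Otherwise, $1-\rho_n\ge\tau^2+2\varepsilon$ for some $\varepsilon>0$ and all large $n$. Lemma 2, applied to the increments of $\mathbb B_H$, gives positive integers $m,j_i$ and reals $\alpha_i$ for which

$$\Big\|\mathbb B_H(m)-\sum_i\alpha_i\mathbb B_H(-j_i)\Big\|^2\le(\tau^2+\varepsilon)m^{2H}.$$

On the other hand, $\|S_{mn}-\sum\alpha_iS_{-j_in}\|^2\ge(\tau^2+2\varepsilon)\sigma_{mn}^2$ for large $n$. Expanding both norms by polarization yields $\gamma_1,\dots,\gamma_J$ such that $\sum\gamma_jj^{2H}\le-\varepsilon$, while $\sum\gamma_j\sigma_{jn}^2\ge0$ for large $n$.

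Take $0<s<H$ so close to $H$ that $\sum\gamma_jj^{2s}\le-\varepsilon/2$, and let $I(x)=\int_1^x\sigma_{\lfloor u\rfloor}^2u^{-1-2s}du$. Subadditivity of $\sigma_n$ gives $\sum_{k<n}\sigma_k^2\ge(n-1)\sigma_n^2/4$, so $I(x)\to\infty$. Integrating $\sum\gamma_j\sigma^2_{\lfloor ju\rfloor}\ge-o(\sigma^2_{\lfloor u\rfloor})$ gives

$$-o[I(x)]\le\sum_j\gamma_jj^{2s}I(jx)\le-\frac\varepsilon2I(x)+C[I(Jx)-I(x)],$$

where $C=\sum|\gamma_j|j^2$ does not depend on $s$. Thus $I(Jx)\ge[1+\varepsilon/(4C)]I(x)$ for large $x$. When $H-s$ is small, this contradicts $I(x)\le x^{2(H-s)+o(1)}$. □

EXAMPLE 1. Let $P_0=E(\cdot|\mathcal F_0)-E(\cdot|\mathcal F_{-1})$, and define $h_k$ by $P_0(\xi_0+\cdots+\xi_k)=b_kh_k$. Suppose that $E(\xi_0|\mathcal F_{-\infty})=0$, that $h_k\ne0$ for large $k$, and that

$$k\|h_k-h_{k-1}\|=o(\|h_k\|).\tag{15}$$

Then (3) holds with $D_{nk}=h_n\circ\Theta^k$. To see this, write

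$$S_m=\sum_{k\le m}(b_{m-k}h_{m-k}-b_{-k}h_{-k})\circ\Theta^k,\tag{16}$$

a sum of orthogonal terms. By (15), $\|h_k\|$ is slowly varying, and $\|h_j-h_n\|=o(\|h_n\|)$ uniformly for $j/n$ in compact subsets of $(0,\infty)$. So the terms with $k\ge-Kn$ contribute at most

$$4\sum_{j\le(K+1)n}b_j^2\|h_j-h_n\|^2=o(n^{2H}\|h_n\|^2)$$

to the squared error in (3). By (4), (15) and Potter's bounds, the other terms contribute at most $CK^{-\beta}n^{2H}\|h_n\|^2$, and $K$ is arbitrary.

By Karamata's theorem, (15) holds for linear processes with martingale difference innovations and coefficients $a_j\sim j^{d-1}\ell(j)$, where $d>0$ and $\ell$ is slowly varying. This includes the long memory example of Wu and Woodroofe. For such processes the $h_k$ are all multiples of one random variable. In general their direction may keep changing, and this is why an array is needed in (3).

**3. Asymptotic normality.** The approximating martingales change with $n$, so the ergodic theorem says nothing about their quadratic variations. We use concavity instead. The expected square root of the mean square can only increase when blocks are merged. At scales where it is nearly minimal, the quadratic variation must be nearly linear in time.

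In the next two lemmas, $n$ runs through any infinite set. For each $n$, let $\zeta_{nk}$, $k\in\mathbb Z$, be stationary martingale differences for a filtration $(\mathcal F_{nk})$, with $E\zeta_{nk}^2\le1$. Put

$$Q_n(m)=\frac1m\sum_{k=1}^m\zeta_{nk}^2,\qquad Q_n=Q_n(n),\qquad\chi_n(m)=E\sqrt{Q_n(m)}\le1 .$$

LEMMA 3. *If $\limsup_n[\chi_n(n)-\chi_n(\lfloor n/j\rfloor)]\le0$ for every integer $j\ge2$, then, for all real $s<t$,*

$$\frac1n\sum_{ns<k\le nt}\zeta_{nk}^2-(t-s)Q_n\xrightarrow{p}0.\tag{17}$$

PROOF. Fix $j\ge2$ and let $m=\lfloor n/j\rfloor$. For $i\in\mathbb Z$, let $a_i$ be the root mean square of the $\zeta_{nk}$ over $(i-1)m<k\le im$. Let $\bar a$ be the mean of $a_1,\dots,a_j$, and let $R=\sqrt{Q_n(jm)}$. Then $R\ge\bar a$, $E\bar a=\chi_n(m)$ and $E|R^2-Q_n|\le2j/n$. So $E(R-\bar a)\to0$, and

$$\frac1j\sum_{i=1}^j(a_i-\bar a)^2=(R-\bar a)(R+\bar a)\xrightarrow{p}0 .$$

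Hence $a_1^2-Q_n$ and $a_1^2-a_2^2$ tend to 0 in probability. By stationarity, so does $a_i^2-Q_n$ for every fixed $i\in\mathbb Z$. Now approximate $(ns,nt]$ from inside and outside by unions of blocks, and let $j\to\infty$. □

LEMMA 4. *Suppose that* (17) *holds. If $c$ is a step function that vanishes outside $(s,t]$, then*

$$E\Big[\exp\Big(\frac i{\sqrt n}\sum_kc(k/n)\zeta_{nk}\Big)\Big|\mathcal F_{n,\lfloor ns\rfloor}\Big]-\exp\Big(-\frac{Q_n}2\int c^2\Big)\xrightarrow{p}0 .$$

PROOF. This is the product argument of McLeish (1974). Let $x_k=n^{-1/2}c(k/n)\zeta_{nk}$ and

$$\eta_n=\frac1n\sum_{n(s-1)<k\le ns}\zeta_{nk}^2\int c^2 ,$$

so that $\eta_n$ is $\mathcal F_{n,\lfloor ns\rfloor}$-measurable. By (17), each of $\eta_n-Q_n\int c^2$, $\sum x_k^2-\eta_n$ and $\max|x_k|$ tends to 0 in probability. For the maximum, cover $(s,t]$ by short intervals.

Fix $K$, and let $x_k'=x_k\mathbf 1\{\sum_{j<k}x_j^2\le K\}$ and $\Pi=\prod(1+ix_k')$. Then $E(\Pi|\mathcal F_{n,\lfloor ns\rfloor})=1$. Also $|\Pi|^2\le e^K(1+\max x_k^2)$, so $\Pi$ is bounded in $L^2$. Since $e^{ix}=(1+ix)\exp[-x^2/2+O(|x|^3)]$ for small $x$,

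$$\mathbf 1\{\eta_n\le K-1\}\big(e^{i\sum x_k}-\Pi e^{-\eta_n/2}\big)\to0$$

in probability, and hence in $L^1$. Take conditional expectations and let $K\to\infty$. □

For a fractional martingale approximation, let

$$\zeta_{nk}=D_{nk}/\|D_{n1}\|,\qquad\chi_*=\liminf_{n\to\infty}\chi_n(n).$$

THEOREM 2. *Suppose that* (1) *and* (2) *hold. Then, along some subsequence, the finite-dimensional distributions of $S_{\lfloor nt\rfloor}/\sigma_n$ converge to those of $\sqrt\eta\,\mathbb B_H$. Here $\eta\ge0$ is independent of $\mathbb B_H$, $E\eta\le1$ and $E\sqrt\eta=\chi_*$. In particular,*

$$\liminf_{n\to\infty}E|S_n|/\sigma_n\le\chi_*\sqrt{2/\pi}\le\sqrt{2/\pi},\tag{18}$$

*and if $S_n/\sigma_n$ converges in distribution, then its limit is a mixture of centered normal laws.*

PROOF. Let $m=\lfloor n/j\rfloor$. Rows $m$ and $n$ of the array both approximate $S_m$ to within $o(\sigma_n)$. By orthogonality, $\|D_{m1}-D_{n1}\|=o(\|D_{n1}\|)$, and therefore

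$$|\chi_n(m)-\chi_m(m)|\le\|\zeta_{n1}-\zeta_{m1}\|\to0 .$$

Thus $\chi_n(m)\ge\chi_*-o(1)$. By Lemma 3, relation (17) holds along every subsequence on which $\chi_n(n)\to\chi_*$. Fix such a subsequence.

By stationarity, (3) extends to $m\le Kn$ for each $K$. Let $Z_n$ be a fixed linear combination of variables $S_{\lfloor nt\rfloor}/\sigma_n$, $t>0$, and $E(S_n|X_0)/\sigma_n$. Let $c$ be the corresponding combination of the functions $V^{-1/2}\kappa_t$ and $V^{-1/2}\kappa_1\mathbf 1_{(-\infty,0]}$. By (3), (5) and orthogonality,

$$\Big\|Z_n-n^{-1/2}\sum_k\tilde c(k/n)\zeta_{nk}\Big\|^2\to\int(c-\tilde c)^2$$

for each step function $\tilde c$. So Lemma 4 gives

$$Ee^{iZ_n}-E\exp\Big(-\frac{Q_n}2\int c^2\Big)\to0.\tag{19}$$

When $c$ is a multiple of $\kappa_1\mathbf 1_{(0,1]}$, it also gives

$$E\big[e^{i\lambda\{S_n-E(S_n|X_0)\}/\sigma_n}\big|X_0\big]-e^{-\lambda^2\tau^2Q_n/2}\xrightarrow{p}0.\tag{20}$$

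Pass to a further subsequence on which $Q_n$ converges in distribution to some $\eta$. The assertions follow from (19) and the uniform integrability of $\sqrt{Q_n}$ and $S_n/\sigma_n$. □

Let $\Phi$ be the standard normal distribution function and $\Delta$ the Lévy distance. The analogue of conditional normality for general $H$ is that, for some measurable centering functions $\gamma_n$,

$$E\,\Delta[\Phi,F_n(X_0;\cdot)]\to0,\qquad F_n(x;z)=P\{S_n-\gamma_n(x)\le\tau\sigma_nz\,|\,X_0=x\}.\tag{21}$$

The Lindeberg–Feller conditions are that, for each $\varepsilon>0$,

$$\frac1n\sum_{k=1}^nE(\zeta_{nk}^2|\mathcal F_{k-1})\xrightarrow{p}1,\qquad\frac1n\sum_{k=1}^nE(\zeta_{nk}^2\mathbf 1_{\{|\zeta_{nk}|\ge\varepsilon\sqrt n\}}|\mathcal F_{k-1})\xrightarrow{p}0.\tag{22}$$

THEOREM 3. *The following are equivalent:*

(i) *There is a fractional martingale approximation of index $H$ that satisfies* (22).

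(ii) *The variables $S_{\lfloor nt\rfloor}/\sigma_n$, $t>0$, and $E(S_n|X_0)/\sigma_n$ converge jointly, in finite-dimensional distributions, to $\mathbb B_H(t)$, $t>0$, and $V^{-1/2}\int_{-\infty}^0\kappa_1\,d\mathbb B$.*

(iii) *Relations* (1) *and* (21) *hold.*

(iv) *Relations* (1) *and* (2) *hold, and $S_n/\sigma_n$ is asymptotically standard normal.*

(v) *Relations* (1) *and* (2) *hold, and $E|S_n|/\sigma_n\to\sqrt{2/\pi}$.*

PROOF. Each statement will be shown to be equivalent to

(vi) *There is a fractional martingale approximation with $\chi_*=1$.*

Under (vi), $E(\sqrt{Q_n}-1)^2=2-2\chi_n(n)\to0$. So $Q_n\to1$ in $L^1$, and (17), (19) and (20) hold along the full sequence. This gives (ii), and it gives (iii) with $\gamma_n(X_0)=E(S_n|X_0)$.

(i) $\Leftrightarrow$ (vi). For a martingale array with tight conditional variances, the conditional Lindeberg condition implies that the sum of squares and the conditional variance differ by $o_p(1)$ [Hall and Heyde (1980), Theorem 2.23]. So (22) implies that $Q_n\xrightarrow{p}1$, and hence that $\chi_*=1$. Conversely, under (vi), relation (17) gives $\max_{1\le k\le n}\zeta_{nk}^2/n\xrightarrow{p}0$. Since $Q_n$ is uniformly integrable, the second part of (22) follows. The cited result then gives the first part.

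(ii) $\Rightarrow$ (iv) $\Rightarrow$ (v) $\Rightarrow$ (vi). Under (ii), comparing the limits of $S_{\lfloor nt\rfloor}/\sigma_n$ and $S_{\lfloor nt\rfloor}/\sigma_{\lfloor nt\rfloor}$ gives (1). Fatou's lemma gives $\liminf(1-\rho_n)\ge\tau^2$, and then (11) gives (2). The next implication is uniform integrability, and the last is (18).

(iii) $\Rightarrow$ (vi). Variance is lower semicontinuous under weak convergence, so (21) implies that $\liminf(1-\rho_n)\ge\tau^2$. Hence (2) holds, and an approximation exists. The modulus of a conditional characteristic function does not depend on the centering. So (20) and (21) force $Q_n\xrightarrow{p}1$ along a subsequence on which $\chi_n(n)\to\chi_*$. Thus $\chi_*=1$. □

By (v), the whole of (ii) is decided by the three numerical sequences $\|S_n\|$, $\|E(S_n|X_0)\|$ and $E|S_n|$.

3.1. *Self-similar processes.* The preceding results also apply to the possible limit processes.

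COROLLARY 1. *Let $Z_t$, $t\in\mathbb R$, be self-similar with index $H$, with stationary increments and $EZ_1^2=1$. Then*

$$\|E(Z_1|Z_t,\ t\le0)\|^2\ge c_H .$$

*Equality holds if and only if $Z$ has the law of $\sqrt\eta\,\mathbb B_H$ for some $\eta\ge0$ independent of $\mathbb B_H$. If the increments are ergodic, then equality characterizes $\mathbb B_H$.*

PROOF. Let $X_k=(Z_k-Z_{k-t})_{t\in\mathbb Q_+}$ and $\xi_k=Z_k-Z_{k-1}$. The mean is 0 because $nEZ_1=n^HEZ_1$. By self-similarity, $\sigma_n=n^H$ and $\rho_n$ is constant. So the inequality follows from (11), and the necessity of the stated form follows from Theorem 2.

Conversely, let $Z=\sqrt\eta\,\mathbb B_H$. Given $\eta$ and the past of $\mathbb B$, the mean square prediction error of $Z_1$ is $\tau^2$. The error given the past of $Z$ is no smaller, so equality holds. Finally, $\eta=\lim n^{-1}\sum_{k=1}^n\xi_k^2$ is invariant, and so it equals 1 in the ergodic case. □

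**4. A criterion in terms of second moments.** If (1) and (2) hold with a logarithmic rate, then no condition on $E|S_n|$ is needed. The main step is to transfer a rate from $\sigma_n^2$ to $\|U_n\|^2$. This can be done without loss after averaging over scales. Fix a smooth $\omega\ge0$ that is supported in $[1/2,3]$ and equals 1 on $[1,2]$.

LEMMA 5. *If $\sigma_n^2=\sigma^2n^{2H}[1+O(\log^{-q}n)]$, where $\sigma,q>0$, then*

$$\int\omega(x)\big(\|U_{\lceil nx\rceil}\|^2-\tau^2\sigma_{\lceil nx\rceil}^2\big)\,dx=O(n^{2H}\log^{-q}n).$$

PROOF. Let $\nu$ be the image of $\lambda^{-2}\mu(d\lambda)$ under $\lambda\mapsto|\lambda|$. For $t>0$, put

$$\alpha(t)=\int2(1-\cos t\lambda)\,\nu(d\lambda),\qquad\upsilon(t)=\int\psi(t\lambda)\,\nu(d\lambda),\qquad\psi(y)=\Big|\int_0^y\frac{u^de^{-iu}}{\Gamma(1+d)}\,du\Big|^2 .$$

We first check that, with $m=\lceil t\rceil$,

$$\sqrt{\alpha(t)}=\sigma_m+O(1),\qquad\sqrt{\upsilon(t)}=\|U_m\|+O(m^{H-\beta}).\tag{23}$$

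The first relation follows from the spectral formula for $\sigma_m$, since $|1-e^{-i\lambda}|^{-1}-|\lambda|^{-1}$ is bounded. For the second, $\|U_m\|$ is the $L^2(\mu)$ norm of

$$|\lambda|^d\,\Big|\int_0^mb_{\lfloor u\rfloor}e^{-i\lambda u}du\Big|\,\Big(\frac{|\lambda|}{|1-e^{-i\lambda}|}\Big)^{1-d}.$$

The last factor is $1+O(|\lambda|)$, and the integral is $O[(1+m^d)/|\lambda|]$ by monotonicity. Replacing $b_{\lfloor u\rfloor}$ by $u^d\mathbf 1_{\{u\le t\}}/\Gamma(1+d)$ changes the integral by $O(m^{H-\beta})$. Since $Y_0\in L^2$, we have $\int|\lambda|^{2d}d\mu<\infty$, and (23) follows.

Let $\delta(t)=\log^{-q}(2+t)$. By (23) and the bound $\alpha(t)\le t^2\sigma_1^2$, the remainder $R(t)=\alpha(t)-\sigma^2t^{2H}$ satisfies $|R(t)|\le Ct^{2H}\delta(t)$ for all $t>0$. The image of $\omega(x)\,dx\,\nu(d\lambda)$ under $(x,\lambda)\mapsto x\lambda$ has a density $f$ on $(0,\infty)$. For a suitable constant multiple $f_0$ of $y^{-1-2H}$,

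$$\bar R(t):=\int\omega(x)R(xt)\,dx=\int_0^\infty2(1-\cos ty)(f-f_0)(y)\,dy .$$

Extend $\bar R$ to an even function. Away from the origin, its Fourier transform as a tempered distribution is $-2\pi(f-f_0)(|y|)$. Differentiating $\bar R(t)=t^{-1}\int\omega(s/t)R(s)\,ds$ shows that $|\bar R^{(j)}(t)|\le Ct^{2H-j}\delta(t)$ for $t>0$ and $j\le3$. Split $\bar R$ by a smooth dyadic partition of unity, and estimate the transform of each piece either directly or after three integrations by parts. Since $0<1+2H<3$, this gives

$$|f-f_0|(y)\le C\sum_{r\in\mathbb Z}2^{r(1+2H)}\delta(2^r)\min\{1,(2^ry)^{-3}\}\le Cy^{-1-2H}\delta(1/y).\tag{24}$$

Now let $\psi_0(y)=\psi(y)-2\tau^2(1-\cos y)$. By (23), the integral in the lemma equals

$$\int_0^\infty\psi_0(ny)f(y)\,dy+O(n^{2H-\beta}).$$

Plancherel's theorem gives $\int_0^\infty\psi(y)y^{-1-2H}dy=\pi\int_0^1\kappa_1^2$. So, by (6), $f_0$ contributes 0. Further, $|\psi_0(y)|\le C\min(y^2+y^{2+2d},1+y^{2d})$ and $\delta(n/y)\le C\delta(n)(1+y^\beta)$. By (24), the contribution of $f-f_0$ is at most

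$$Cn^{2H}\delta(n)\int_0^\infty|\psi_0(y)|\,y^{-1-2H}(1+y^\beta)\,dy,$$

and the last integral is finite. □

THEOREM 4. *Suppose that $(X_k)$ is ergodic and that, for some $\sigma>0$ and $q>2$,*

$$\sigma_n^2=\sigma^2n^{2H}[1+O(\log^{-q}n)],\qquad\rho_n\le c_H+O(\log^{-q}n).\tag{25}$$

*Then all the statements of Theorem 3 hold, and the $D_{nk}$ may be chosen not to depend on $n$. The same is true if* (25) *is replaced by $\sigma_n\sim\sigma n^H$ and*

$$\sum_{n=1}^\infty n^{-1-H}\|E(S_n|X_0)-L_n\|<\infty.\tag{26}$$

PROOF. By (12), $u_m^2=\|U_m\|^2-\tau^2\sigma_m^2+(\rho_m-c_H)\sigma_m^2$. So (25) and Lemma 5 give

$$\frac1n\sum_{n<m\le2n}u_m^2\le\int\omega(x)u_{\lceil nx\rceil}^2\,dx\le Cn^{2H}\log^{-q}n .$$

By Schwarz's inequality, $\sum_{n<m\le2n}m^{-1-H}u_m\le C\log^{-q/2}n$. Summing over $n=2^r$ proves (26).

Next, (14) and (26) give

$$\sum_nn^{-3/2}r_n\le C\sum_mu_m\sum_{n\ge m}n^{-5/2}(n-m+1)^{-d}\le C\sum_mm^{-1-H}u_m<\infty .$$

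Under this condition, Maxwell and Woodroofe (2000) construct stationary martingale differences $D_k$ with $\|T_n-\sum_{k=1}^nD_k\|=o(\sqrt n)$. Their result is applied here to the chain $(\dots,X_{k-1},X_k)$. Since $s_n^2\sim\sigma^2n/V$, the proof of (ii) $\Rightarrow$ (iii) in Theorem 1 yields (3) with $D_{nk}=D_k$. The ergodic theorem gives $Q_n\to1$, so $\chi_*=1$. □

When $H=1/2$, $L_n=0$ and (26) is the Maxwell–Woodroofe condition. In that case Klicnarová and Volný (2009) showed that linear variance and $\rho_n\to0$ do not imply asymptotic normality. The next example shows that the range of $q$ in Theorem 4 cannot be enlarged for any $H$.

EXAMPLE 2. Let $\epsilon_j$, $j\in\mathbb Z$, be i.i.d. standard normal. Let $G^1,G^2,\dots$ be centered stationary Gaussian sequences, independent of each other and of $(\epsilon_j)$, with

$$E(G^l_0G^l_j)=\exp\big(-|j|\,2^{-2^{l+2}}\big).$$

Let $X_k$ be the past of all these sequences up to time $k$. This chain is mixing, and hence ergodic. For $k\ge0$, write $x_k=\log_2\log_2(k+4)=l+y$, where $l$ is an integer and $0\le y<1$. Put

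$$N^{(k)}_j=\cos(\pi y/2)\,G^l_j+\sin(\pi y/2)\,G^{l+1}_j,\qquad h_k=N^{(k)}_0\epsilon_0 .$$

Then $\|h_k\|=1$ and $\|h_k-h_j\|\le\pi|x_k-x_j|/2$. The orthogonal series $\xi_0=\sum_{k\ge0}(b_kh_k-b_{k-1}h_{k-1})\circ\Theta^{-k}$ converges, and (15) and (16) hold. By (16),

$$(1-\rho_n)\sigma_n^2=\sum_{j<n}b_j^2=\tau^2Vn^{2H}[1+O(n^{-\beta})]$$

and

$$\sigma_n^2=\sum_kw_{nk}^2+\sum_{j\ge0}b_jb_{n+j}\|h_{n+j}-h_j\|^2 .$$

The first sum on the right is $Vn^{2H}+O(1)$, by (10), Parseval's identity and (6). The second is at most

$$C\sum_{j\ge1}j^d(n+j)^d\,\frac{\log^2(1+n/j)}{\log^2(j+3)}=O(n^{2H}\log^{-2}n).$$

So (25) holds with $q=2$.

On the other hand, $E(N_k^{(n)}-N_0^{(n)})^2\le2\min(1,|k|/n^2)$. By Example 1, $S_n$ is within $o(\sigma_n)$ of $\sum_kw_{nk}N^{(n)}_k\epsilon_k$, and hence of $N_0^{(n)}\sum_kw_{nk}\epsilon_k$. Thus $S_n/\sigma_n$ converges in distribution to the product of two independent standard normal variables.

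**5. An invariance principle.** Condition (2) depends on how much information $X_0$ contains, so it cannot be necessary for ordinary weak convergence. It becomes necessary when predictors are restricted to the scale of the limit theorem. The restricted condition is that

$$\liminf_{n\to\infty}\Big\|\frac{S_n}{\sigma_n}-\varphi\Big(\frac{S_{-\lfloor nt_1\rfloor}}{\sigma_n},\dots,\frac{S_{-\lfloor nt_r\rfloor}}{\sigma_n}\Big)\Big\|^2\ge\tau^2\tag{27}$$

for all $r$, all $t_1,\dots,t_r>0$ and all continuous $\varphi$ of at most linear growth. It is implied by (2).

THEOREM 5. *The finite-dimensional distributions of $S_{\lfloor nt\rfloor}/\sigma_n$ converge to those of $\mathbb B_H$ if and only if* (1) *and* (27) *hold and $E|S_n|/\sigma_n\to\sqrt{2/\pi}$. If $H>1/2$, then the same conditions are necessary and sufficient for convergence in $D[0,1]$.*

PROOF. Suppose that the finite-dimensional distributions converge. Then (1) follows as in Theorem 3. Second moments converge, so the squares of the normalized sums are uniformly integrable. The left side of (27) is therefore the error of a predictor of $\mathbb B_H(1)$ based on the past of $\mathbb B$, and this is at least $\tau^2$. Convergence of $E|S_n|/\sigma_n$ also follows.

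For the converse, let $\varphi$ be bounded and Lipschitz, and let $\varphi_n$ be the corresponding random variable in (27). By (9) and (27), $\liminf\|U_n/\sigma_n-\lambda\varphi_n\|^2\ge\tau^2$ for every real $\lambda$. Letting $\lambda\to0$ from both sides and using (8) gives $E(U_n\varphi_n)=o(\sigma_n)$. After rescaling $\varphi$ and the $t_i$, this shows that $E(U_m\varphi_n)=o(\sigma_n)$ whenever $m\sim nt$, $t>0$. The first identity in (13), Schwarz's inequality and bounded convergence then give $E(A_m\varphi_n)=o(ns_n)$. Up to an error that tends to 0 in $L^2$, the variable $\varphi_n\circ\Theta^{-m}$ has the same form as $\varphi_n$. So the second identity in (13) gives

$$E(T_{\lfloor nt\rfloor}\varphi_n)=o(s_n)\qquad\text{for }t>0.\tag{28}$$

The pairs $(S_{\lfloor nt\rfloor}/\sigma_n,\,T_{\lfloor nt\rfloor}/s_n)$, $t\in\mathbb R$, are locally bounded and asymptotically equicontinuous in $L^2$. So every subsequence has a further one along which their finite-dimensional distributions converge. The limit $(Z,M)$ has stationary increments, $EM_t^2\le|t|$ and $E|Z_t|=\sqrt{2/\pi}\,|t|^H$.

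The bounds of Lemma 1 pass to the limit by Fatou's lemma. They show that the increments of $M$ before time 0 are measurable with respect to $(Z_t)_{t\le0}$. They also show that, for each $\varepsilon>0$, there is a step function $c$ with $\int(c-\kappa_1)^2\le\varepsilon^2$ and

$$\Big\|V^{1/2}t^{-H}Z_t-t^{-1/2}\int c(u/t)\,dM_u\Big\|\le\varepsilon\qquad\text{for all }t>0.\tag{29}$$

By (28) and stationarity, $M$ has martingale increments. It is continuous in $L^2$, so it has a càdlàg version. Let $[M]$ be its quadratic variation from time 0, and put

$$\chi(t)=E\sqrt{[M]_t/t}\le1,\qquad\chi_0=\inf_{t>0}\chi(t).$$

Choose $t_i$ with $\chi(t_i)\to\chi_0$, and consider the rows

$$\zeta_{N_ik}=(N_i/t_i)^{1/2}\big(M_{kt_i/N_i}-M_{(k-1)t_i/N_i}\big).$$

Sums of squared increments converge in probability to $[M]$, and their square roots are bounded in $L^2$. So we can choose increasing multiples $N_i$ of $i!$ for which $|\chi_{N_i}(N_i/j)-\chi(t_i/j)|\le1/i$ for all $j\le i$. Since $\chi(t_i/j)\ge\chi_0$, Lemmas 3 and 4 apply to these rows. Together with (29), they show that a subsequence of $t_i^{-H}Z_{t_i}$ converges to a normal mixture with first absolute moment $\chi_0\sqrt{2/\pi}$.

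These variables are bounded in $L^2$, and each has first absolute moment $\sqrt{2/\pi}$. Hence $\chi_0=1$. Since $E[M]_t\le t$, this forces $[M]_t=t$ for all $t>0$. So $M$ has no jumps, and it is Brownian motion by Lévy's theorem and stationarity. By (29), $Z_t=V^{-1/2}\int\kappa_t\,dM$. Thus every subsequential limit is $\mathbb B_H$.

Finally, let $H>1/2$. Potter's bounds give $E(S_j-S_i)^2\le C\sigma_n^2[(j-i)/n]^\gamma$ for $0\le i<j\le n$, with some $\gamma>1$. Convergence in $D[0,1]$ follows from the moment criterion of Billingsley [(1968), Theorem 15.6]. Conversely, convergence in $D[0,1]$ implies (1) and, by rescaling, convergence of all finite-dimensional distributions. □

REMARK 1. For $H>1/2$, the convergence of the partial sum process in Theorems 3 and 4 therefore holds in $D[0,1]$. No claim of tightness is made for $H\le1/2$. Example 3 of Wu and Woodroofe (2004) shows that tightness can fail when $H=1/2$.
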